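# The octahedron comparison holds in every CAT(0) space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every CAT(0) space satisfies the octahedron comparison, even with the three diagonals preserved exactly. This answers a question of Lebedeva and Petrunin. The comparison is equivalent to an explicit family of six-point inequalities, which contains Toyoda's family and is strictly stronger. Near any six points in general position in $\mathbb R^3$, it characterizes isometric embeddability into CAT(0) spaces. Finally, for every $n\ge6$ we give an explicit CAT(0) inequality on $n$ points that does not follow from any property of $(n-1)$-point subsets.

## 1. Introduction

Call a metric space *embeddable* if it embeds isometrically into a CAT(0) space. Gromov asked for an intrinsic description of embeddable spaces [G, §1.19+]. For a formal combination of points of a metric space with $\sum u_i=0$, put
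$$W\Big(\sum_i u_ix_i\Big)=-\sum_{i<j}u_iu_j\,d(x_i,x_j)^2 .$$

### Previous results

Toyoda [T1] proved that a space with at most five points is embeddable if and only if it satisfies the CAT(0) four-point condition; see also [LP1]. This fails for six points [AKP]. Andoni, Naor and Neiman [ANN] showed that embeddability is determined by linear inequalities in the squared distances, and they constructed a large family of such inequalities. Using an example of Lebedeva, Toyoda [T2] showed that their family is not sufficient.

The main theorem of [T3] states that, for $\alpha,\beta,\gamma,s,t\in[0,1]$ with $\alpha\le s$, every CAT(0) space satisfies
$$\begin{aligned}
&\alpha\beta\,W\big((1-\gamma)z_0+\gamma z_1-(1-s)t\,x_0-st\,x_1-(1-t)y_1\big)\\
&\qquad+st(1-t)\,W\big((1-\alpha)x_0+\alpha x_1-(1-\beta)y_0-\beta y_1\big)\ \ge\ 0,
\end{aligned}\tag{T}$$
and that these inequalities do not follow from the embeddability of five-point subsets.

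A metric space satisfies the *octahedron comparison* [LPZ] if any six of its points $x_0,x_1,y_0,y_1,z_0,z_1$, repetitions allowed, have model points in a Hilbert space for which the three *diagonals* $x_0x_1$, $y_0y_1$, $z_0z_1$ are no shorter, and the other twelve pairs, the *edges*, are no longer. This comparison implies (T).

Lebedeva and Petrunin [LP1] asked whether every CAT(0) space satisfies it. They proved it for products of trees [LP2]. Petrunin's 2025 problem list [P2, §9] records the question as open, with (T) as a weaker known inequality.

### New results

**Theorem A.** *For any points $x_0,x_1,y_0,y_1,z_0,z_1$ in a CAT(0) space, there are six model points in $\mathbb R^5$ for which the three diagonals have the same lengths and the twelve edges are no longer. In particular, every CAT(0) space satisfies the octahedron comparison.*

For $a=(a_0,a_1)\in[0,\infty)^2$ write $|a|=a_0+a_1$. Let $a,a',b,b',c,c'\in[0,\infty)^2$ satisfy
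$$|a|=|b|+|c|,\qquad |c'|=|a'|+|b'|,\qquad a'_ib'_j\le a_ib_j,\qquad b_ic_j\le b'_ic'_j \tag{1}$$
for all $i,j\in\{0,1\}$. Consider the inequality
$$\begin{aligned}
&(a_0a_1+a_0'a_1')\,d(x_0,x_1)^2+(b_0b_1+b_0'b_1')\,d(y_0,y_1)^2+(c_0c_1+c_0'c_1')\,d(z_0,z_1)^2\\
&\le\sum_{i,j}\Big[(a_ib_j-a_i'b_j')\,d(x_i,y_j)^2+(b_i'c_j'-b_ic_j)\,d(y_i,z_j)^2+(a_ic_j+a_i'c_j')\,d(x_i,z_j)^2\Big].
\end{aligned}\tag{2}$$

**Theorem B.** *Every CAT(0) space satisfies (2) whenever (1) holds. Moreover, for an arbitrary metric space the following are equivalent:*

1. *the octahedron comparison;*
2. *all the inequalities (2);*
3. *the conclusion of Theorem A.*

After interchanging the letters $x$ and $z$, (T) is an instance of (2) with $a'=0$ and $b_0=0$. An instance of a different kind is
$$\begin{aligned}
\sqrt3\,\big(d(x_0,x_1)^2+d(y_0,y_1)^2+d(z_0,z_1)^2\big)
\le{}&\sum_{i=0}^1\big(d(x_i,y_i)^2+d(y_i,z_i)^2+d(z_i,x_i)^2\big)\\
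&+\sqrt3\,\big(d(x_0,y_1)^2+d(y_0,z_1)^2+d(z_0,x_1)^2\big).
\end{aligned}\tag{3}$$
In Euclidean space, (3) is the energy inequality of the classical three-strut tensegrity prism.

**Theorem C.**

(a) *Let $p$ consist of six points of $\mathbb R^3$, no four coplanar. A six-point metric space whose distances are sufficiently close to those of $p$ is embeddable if and only if it satisfies the octahedron comparison.*

(b) *There is a six-point metric space that violates (3), although all its five-point subsets are embeddable and it satisfies all inequalities (T) and all Andoni–Naor–Neiman inequalities.*

Part (b) gives a negative answer to the question in [T3, §1.3] of whether (T) characterizes embeddable six-point spaces. Part (a) is a local answer to the second question of [LP1], whether the octahedron comparison suffices for six-point embeddability. We do not settle that question globally.

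The last theorem extends the independence statement of [T3] from six points to any larger number.

**Theorem D.** *Let $n\ge6$ and $m=\lfloor (n-1)/2\rfloor$. Label $n$ points $o,w,x_1,y_1,\dots,x_m,y_m$, where $y_m=w$ if $n$ is odd. Put $x_0=y_0=w$. Every CAT(0) space satisfies*
$$\sum_{j=1}^m W(3x_j+y_j-2o-x_{j-1}-y_{j-1})\ge0. \tag{4}$$
*There is an $n$-point metric space that violates (4) although all its proper subsets are embeddable.*

That no fixed number of points suffices can already be deduced from [EMN] by taking small powers of a metric. Theorem D shows that a new obstruction appears at every $n\ge6$.

The proof of Theorem A has two parts. Section 3 proves (2) by a concavity argument, a two-variable version of [T3, Proposition 2.3]. Section 4 shows that (2) implies every inequality dual to the octahedron comparison. We use Petrunin's associated form $W$ [P1], the stress matrices of rigidity theory [C], and the standard rank count for extreme points in semidefinite programming, due to Barvinok and Pataki.

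## 2. Stresses

Fix a finite index set. An *array* is a symmetric matrix $D$ with zero diagonal. Points $x_i$ of a metric space, repetitions allowed, give the array $D(x)_{ij}=d(x_i,x_j)^2$. Every linear functional on arrays has the form
$$\langle Q,D\rangle=-\sum_{i<j}Q_{ij}D_{ij}$$
for a unique symmetric matrix $Q$ with zero row sums. We call this number the *energy* of $Q$. Thus $W(u)$ is the energy of $uu^{T}$.

A *stress* is a positive semidefinite matrix with zero row sums. Equivalently, it is the Gram matrix $Q_{ij}=v_i\cdot v_j$ of Euclidean vectors with sum zero. The energy does not change if we discard an index with $v_i=0$. Nor does it change if we *split* an index, listing its point twice with two vectors whose sum is $v_i$.

For a Euclidean configuration $p$ and a stress $Q$,
$$\langle Q,D(p)\rangle=\sum_{i,j}Q_{ij}\,p_i\cdot p_j\ge0 .$$
We say that $Q$ is *tight at $p$* if this energy is zero. That happens exactly when the range of $Q$ lies in the space of affine dependences
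$$R(p)=\Big\{u:\ \sum u_i=0,\ \sum u_ip_i=0\Big\}.$$
Every space $R$ of zero-sum vectors equals $R(p)$ for some $p$: choose the coordinate functions of $p$ so that, together with the constant function, they form a basis of $R^\perp$.

The Euclidean arrays form a closed convex cone $\mathcal E$, whose dual is the cone of stresses. The arrays realized in CAT(0) spaces form a closed convex cone $\mathcal C\supset\mathcal E$, because CAT(0) spaces are closed under rescaling, products and ultralimits. Call $Q$ *valid* if its energy is nonnegative on $\mathcal C$. Every valid matrix is a stress. By separation, $D\in\mathcal C$ if and only if $\langle Q,D\rangle\ge0$ for all valid $Q$; compare [ANN, Proposition 3].

Inequality (2) says that the energy is nonnegative when $x_i,y_i,z_i$ carry the planar vectors
$$(a_i,a_i'),\qquad(-b_i,b_i'),\qquad(-c_i,-c_i'), \tag{5}$$
respectively. Equivalently, it says $W(a,-b,-c)+W(a',b',-c')\ge0$. The unit vectors at angles $0^\circ,30^\circ,120^\circ,150^\circ,240^\circ,270^\circ$ give (3).

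## 3. Proof of the inequalities

Let $[x_0,x_1]$ and $[y_0,y_1]$ be geodesic segments, possibly degenerate, in a CAT(0) space. For nonzero $a\in[0,\infty)^2$, let $x(a)$ be the point a fraction $a_1/|a|$ of the way from $x_0$ to $x_1$. Define $y(b)$ likewise. Define the *defect*
$$\begin{aligned}
\Delta_{xy}(a,b)={}&\sum_{i,j}a_ib_j\,d(x_i,y_j)^2-\frac{|b|}{|a|}a_0a_1\,d(x_0,x_1)^2\\
&-\frac{|a|}{|b|}b_0b_1\,d(y_0,y_1)^2-|a||b|\,d(x(a),y(b))^2,
\end{aligned}$$
and put $\Delta_{xy}(a,b)=0$ if $a=0$ or $b=0$.

**Lemma 1.** *The defect is nonnegative. If $a_i'b_j'\le a_ib_j$ for all $i,j$, then $\Delta_{xy}(a',b')\le\Delta_{xy}(a,b)$.*

*Proof.* The defect is positively homogeneous of degree one in each variable. The CAT(0) inequality, applied to subsegments, shows that for every point $q$ the function
$$s\mapsto d\big(x(1-s,s),q\big)^2+s(1-s)\,d(x_0,x_1)^2$$
is convex. Hence $\Delta_{xy}(\cdot,b)$ is concave on $\{|a|=1\}$, and by homogeneity it is superadditive. The same holds in the second variable.

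The defect vanishes when $a$ and $b$ are coordinate vectors. By superadditivity it is therefore nonnegative, and consequently nondecreasing in every coordinate.

For the second assertion we may assume $a',b'\neq0$. Put
$$\lambda=\max_{a_i'>0}a_i'/a_i,\qquad \mu=\max_{b_j'>0}b_j'/b_j .$$
By hypothesis the denominators are positive and $\lambda\mu\le1$. Thus
$$\Delta_{xy}(a',b')\le\Delta_{xy}(\lambda a,\mu b)=\lambda\mu\,\Delta_{xy}(a,b)\le\Delta_{xy}(a,b).\qquad\square$$

**Lemma 2.** *For three segments in a CAT(0) space and weights with $|a|=|b|+|c|$,*
$$W(a,-b,-c)\ge\Delta_{xy}(a,b)+\Delta_{xz}(a,c)-\Delta_{yz}(b,c).$$

*Proof.* If $b,c\ne0$, expanding the definitions shows that the left side minus the right side is
$$|a||b|\,d(x(a),y(b))^2+|a||c|\,d(x(a),z(c))^2-|b||c|\,d(y(b),z(c))^2 .$$
By the triangle inequality, this is at least $\big(|b|\,d(x(a),y(b))-|c|\,d(x(a),z(c))\big)^2$.

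If $c=0\neq b$, the difference is $|a|^2d(x(a),y(b))^2$. The case $b=0\ne c$ is symmetric, and the case $b=c=0$ is trivial. $\square$

**Proof of (2).** Apply Lemma 2 twice, the second time with the segment $[z_0,z_1]$ in the leading role. Dropping the nonnegative terms $\Delta_{xz}$, we get
$$W(a,-b,-c)+W(a',b',-c')\ge\big[\Delta_{xy}(a,b)-\Delta_{xy}(a',b')\big]+\big[\Delta_{yz}(b',c')-\Delta_{yz}(b,c)\big].$$
Both brackets are nonnegative by (1) and Lemma 1. $\square$

**Proof of (4).** Let $\Delta_j$ be the defect of the segments $[x_j,y_j]$ and $[o,o]$, and write $\mathbf 1=(1,1)$. By Lemmas 2 and 1, the $j$th term of (4) is at least
$$\Delta_j((3,1),\mathbf 1)-\Delta_{j-1}(\mathbf 1,\mathbf 1)\ge\Delta_j(\mathbf 1,\mathbf 1)-\Delta_{j-1}(\mathbf 1,\mathbf 1).$$
Since $\Delta_0=0$, the sum is at least $\Delta_m(\mathbf 1,\mathbf 1)\ge0$. $\square$

## 4. From the inequalities to the comparison

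In Lemma 3 and Proposition 4, $X$ is any metric space satisfying all the inequalities (2). Call two vectors *acute* if their inner product is positive.

**Lemma 3.** *Suppose finitely many vectors in $\mathbb R^2$ have sum zero, and each is acute to at most one other. Then their Gram matrix has nonnegative energy on any points of $X$.*

*In particular, $W(u)\ge0$ whenever $u$ has at most two positive and at most two negative entries.*

*Proof.* Discard zero vectors, and split each vector having no acute partner into two halves. The vectors now form $k$ acute pairs, and inner products between different pairs are nonpositive. The directions of the pairs span disjoint arcs of the circle, separated by gaps of at least $\pi/2$. So $k\le4$. The case $k=0$ is trivial, and $k=1$ is impossible.

If $k=3$, choose coordinates in which one arc starts at angle $0$ and runs counterclockwise. The three arcs then lie in the first, second and third closed quadrants. So the vectors have the form (5). The zero sum and the signs of the inner products give (1), and (2) applies.

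If $k=2$, the first pair and the negative of the second pair have pairwise nonnegative inner products. In suitable coordinates they therefore lie in the first quadrant. This is (5) with $b=b'=0$.

If $k=4$, the arcs are four points at right angles, and the stress is a sum of two stresses with $k=2$. $\square$

Now take six indices, divided into three diagonals $\{i,i'\}$. The other twelve pairs are edges. Let $\mathcal Q$ be the cone of stresses with $Q_{ij}\le0$ on every edge. No sign condition is imposed on the entries $Q_{ii'}$.

**Proposition 4.** *Every $Q\in\mathcal Q$ has nonnegative energy on any six points of $X$.*

*Proof.* Suppose this fails for some six points. Minimize the energy over the compact convex set $\{Q\in\mathcal Q:\operatorname{tr}Q=1\}$, and choose a minimizer $Q$ that is an extreme point of this set. Its energy is negative.

Let $Q$ be the Gram matrix of vectors $v_i$ spanning $\mathbb R^r$. By Lemma 3, $r\ge3$. The range of $Q$ consists of the vectors
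$$u(g)=(g\cdot v_i)_i,\qquad g\in\mathbb R^r.$$
Call an edge $ij$ a *cable* if $Q_{ij}<0$; a diagonal is never called a cable. Let $N(i)$ be the set of indices joined to $i$ by cables.

Call a nonzero vector $u$ in the range of $Q$ *reducing* if

- it has at most two positive and at most two negative entries, and
- every edge $ij$ with $u_iu_j<0$ is a cable.

**There is no reducing vector.** Otherwise $Q-\varepsilon uu^T\in\mathcal Q$ for small $\varepsilon>0$. By Lemma 3 its energy is at most that of $Q$, and its trace lies in $(0,1)$. Normalizing the trace contradicts minimality.

**Step 1. All $v_i$ are nonzero, $r=3$, and there are at most seven cables.**

Let $S=\{i:v_i\ne0\}$. Let $e$ be the number of edges inside $S$, and let $\ell$ be the number of cables. Then
$$e-\ell\ge\frac{r(r+1)}2-1. \tag{6}$$
Indeed, otherwise there is a nonzero symmetric $r\times r$ matrix $B$ with $\sum_i v_i^TBv_i=0$ and with $v_i^TBv_j=0$ on every edge that is not a cable. The matrices $Q\pm\varepsilon(v_i^TBv_j)_{ij}$ then contradict extremality.

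Let $i\in S$. If $Q_{ii'}>0$, then $|N(i)|\ge1$ because the row sum is zero. If $Q_{ii'}\le0$, then column $i$ has at least three negative entries, since otherwise it would be reducing. Thus
$$|N(i)|\ge1\ \text{ always},\qquad |N(i)|\ge2\ \text{ if }Q_{ii'}\le0,\qquad |N(i)|\ge3\ \text{ if }Q_{ii'}=0. \tag{7}$$

We have $|S|\ge r+1\ge4$. If $|S|=4$, then $e\le5$, so (6) gives $\ell\le0$, contrary to (7). If $|S|=5$, then $e=8$ and $\ell\le3$, whereas (7) gives $2\ell\ge3+4$. So $|S|=6$ and $e=12$.

If $r\ge4$, then $\ell\le3$. By (7), every $i$ then has $|N(i)|=1$ and $Q_{ii'}>0$. For a cable $ij$, the zero row sums give $\|v_i+v_j\|^2=-Q_{ii'}-Q_{jj'}<0$, which is impossible. Hence $r=3$ and $\ell\le7$.

**Step 2. Every $i$ has $|N(i)|\ge2$.**

Suppose $N(i)=\{p\}$, and let $\{q,q'\}$ be the diagonal containing neither $i$ nor $p$. The column $u=u(v_i)$ is supported on $\{i,i',p\}$, so $W(u)\ge0$. Let $\bar v_j$ be the projection of $v_j$ to the plane $v_i^\perp$. Then
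$$Q=uu^T/Q_{ii}+\operatorname{Gram}(\bar v).$$
We obtain a contradiction by showing that the second summand also has nonnegative energy.

We have $\bar v_i=0$. For distinct $j,k\ne i$, we have $\bar v_j\cdot\bar v_k=Q_{jk}$ unless $\{j,k\}=\{i',p\}$. So the only possible acute pairs are $i'p$, $pp'$ and $qq'$. Lemma 3 applies unless both $i'p$ and $pp'$ are acute.

Suppose both are. Since $\bar v_{i'}\cdot\bar v_{p'}\le0$, the vectors $\bar v_{i'},\bar v_{p'}$ are then independent. The inverse of their Gram matrix has nonnegative entries and positive diagonal. Hence $\bar v_p=\lambda\bar v_{i'}+\mu\bar v_{p'}$ with $\lambda,\mu>0$. Split $p$ accordingly. Lemma 3 applies to the three pairs
$$(\bar v_{i'},\lambda\bar v_{i'}),\qquad(\bar v_{p'},\mu\bar v_{p'}),\qquad(\bar v_q,\bar v_{q'}).$$

**Step 3. Coordinates adapted to a diagonal.**

Since $\sum_i|N(i)|\le14$, some diagonal, which we call $\{0,1\}$, has $|N(0)|=|N(1)|=2$. By (7), $Q_{01}\ne0$.

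We claim that $N(0)\ne N(1)$. Suppose the two sets are equal. If $Q_{01}>0$, then $u(v_0)$ is reducing. If $Q_{01}<0$, then $u(Q_{11}v_0-Q_{01}v_1)$ is negative on $N(0)$ and vanishes outside $N(0)\cup\{0\}$, so it is reducing. This proves the claim. In particular, $v_0$ and $v_1$ are independent.

Let $f_0,f_1$ be the basis of $\operatorname{span}(v_0,v_1)$ dual to $v_0,v_1$, and let $\nu$ be a unit normal to this plane. The number $\kappa=f_0\cdot f_1$ has sign opposite to that of $Q_{01}$. Let $J$ be the set of the other four indices. For $j\in J$,
$$v_j=-\alpha_jf_0-\beta_jf_1+h_j\nu,\qquad \alpha_j=-Q_{0j}\ge0,\quad\beta_j=-Q_{1j}\ge0 .$$
The supports of $\alpha$ and $\beta$ are $N(0)$ and $N(1)$. For $j,k\in J$,
$$f_0\cdot v_j=-\alpha_j\|f_0\|^2-\beta_j\kappa, \tag{8}$$
$$Q_{jk}=\alpha_j\alpha_k\|f_0\|^2+\beta_j\beta_k\|f_1\|^2+(\alpha_j\beta_k+\alpha_k\beta_j)\kappa+h_jh_k. \tag{9}$$

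The sets $N(0)$ and $N(1)$ are either disjoint or overlap in one index. If they overlap, write
$$N(0)=\{p,q\},\qquad N(1)=\{p,s\},\qquad J=\{p,q,s,w\}.$$
Then $v_w=h_w\nu\neq0$ and $Q_{wj}=h_wh_j$ for $j\in J$. By Step 2,
$$\text{at least two of }h_p,h_q,h_s\text{ have sign opposite to }h_w. \tag{10}$$

We will use the following test three times. It is immediate from the definition, because $u(f_0+t\nu)$ has entry $1$ at index $0$ and entry $0$ at index $1$.

> **Test.** Let $N(0)=\{p,q\}$, $J=\{p,q,s,w\}$ and $u=u(f_0+t\nu)$. Suppose $u_p,u_q<0$, $u_s=0$ and $u_w\ge0$. If $u_w>0$, suppose also that $Q_{wp},Q_{wq}<0$. Then $u$ is reducing.

**Step 4. A reducing vector exists in every case.**

*Case 1: $Q_{01}>0$, so $\kappa<0$.*

Project all the $v_i$ to $\operatorname{span}(v_0,v_1)$. Split the projection of each $v_j$, $j\in J$, into $-\alpha_jf_0$ and $-\beta_jf_1$. The nonzero vectors obtained are $v_0,v_1$, two negative multiples of $f_0$, and two negative multiples of $f_1$. They satisfy the hypothesis of Lemma 3.

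Since $Q$ has negative energy, it follows that $W(u(\nu))<0$. By Lemma 3 again, three of the four numbers $h_j$ have the same strict sign. Choose the sign of $\nu$ so that three are positive. The fourth is then negative.

If $N(0)$ and $N(1)$ overlap, the negative one is $h_w$, by (10). Also
$$\alpha_p\,f_0\cdot v_p+\beta_p\,f_1\cdot v_p=-\|\alpha_pf_0+\beta_pf_1\|^2<0 .$$
Interchanging $0$ with $1$ and $q$ with $s$ if necessary, we may assume $f_0\cdot v_p<0$.

If the sets are disjoint, interchange $0$ and $1$ if necessary and label so that $N(0)=\{p,q\}$, $N(1)=\{s,w\}$ and $h_w<0$.

In both situations, using (8) and (9), we have
$$f_0\cdot v_p<0,\quad f_0\cdot v_q<0,\quad f_0\cdot v_s>0,\quad f_0\cdot v_w\ge0,\quad Q_{wp}<0,\quad Q_{wq}<0 .$$
The Test applies with $t=-(f_0\cdot v_s)/h_s<0$.

In the remaining cases $Q_{01}<0$, so $\kappa>0$.

*Case 2: $N(0)$ and $N(1)$ overlap.*

The vector $u(\beta_pv_0-\alpha_pv_1)$ is positive at $0,s$, negative at $1,q$, and zero at $p,w$. It is reducing unless $qs$ is an edge with $Q_{qs}=0$. In that event (9) gives $h_qh_s<0$.

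Choose $\nu$ so that $h_w>0$. By the symmetry between $0$ and $1$, we may assume $h_s>0>h_q$. Then $h_p<0$ by (10). By (8), the Test applies with $t=\beta_s\kappa/h_s>0$.

It remains to treat disjoint $N(0),N(1)$ with $\kappa>0$. Here (9) gives $h_jh_k<0$ for each of the four edges $jk$ inside $J$. So $h$ is positive on one diagonal in $J$ and negative on the other.

*Case 3: $N(0)=\{p,q\}$ and $N(1)=\{s,w\}$ are diagonals.*

Arrange that $h_p,h_q<0<h_s,h_w$ and $\beta_w/h_w\le\beta_s/h_s$. Put $t=\beta_s\kappa/h_s$ and $u=u(f_0+t\nu)$. Then $u_p,u_q<0$, $u_s=0$, and
$$u_w=\kappa h_w(\beta_s/h_s-\beta_w/h_w)\ge0 .$$
If $u_w>0$, then for $j\in\{p,q\}$,
$$\frac{Q_{wj}}{h_w}=\alpha_j\kappa\frac{\beta_w}{h_w}+h_j<\alpha_j\kappa\frac{\beta_s}{h_s}+h_j=\frac{Q_{sj}}{h_s}\le0 .$$
So the Test applies.

*Case 4: $N(0)=\{p,q\}$ and $N(1)=\{p',q'\}$ are edges.*

Arrange that $h_p,h_{p'}>0>h_q,h_{q'}$. Since $Q_{pq},Q_{p'q'}\le0$,
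$$h_p|h_q|\ge\alpha_p\alpha_q\|f_0\|^2,\qquad h_{p'}|h_{q'}|\ge\beta_{p'}\beta_{q'}\|f_1\|^2 .$$
If $Q_{pq'}=Q_{p'q}=0$, then also
$$h_p|h_{q'}|=\alpha_p\beta_{q'}\kappa,\qquad h_{p'}|h_q|=\alpha_q\beta_{p'}\kappa .$$
Comparing the products gives $\kappa^2\ge\|f_0\|^2\|f_1\|^2$, contradicting the independence of $f_0,f_1$. So by symmetry we may assume $Q_{pq'}<0$. The vector
$$u\Big(\frac{|h_q|}{\alpha_q}\,v_0-\frac{h_{p'}}{\beta_{p'}}\,v_1-\nu\Big)$$
is positive at $0,q'$, negative at $1,p$, and zero at $q,p'$. The pairs on which it has opposite signs are the diagonal $01$ and the cables $0p$, $1q'$, $pq'$. So it is reducing.

Every case contradicts the absence of reducing vectors. $\square$

**Proof of Theorems A and B.** Section 3 proved (2) for CAT(0) spaces, so only the equivalence in Theorem B remains.

Condition 3 trivially implies condition 1. Condition 1 implies condition 2, because (2) holds in Hilbert space and all its coefficients are nonnegative.

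Assume condition 2, and let $D$ be the array of six points. Let $\mathcal N$ be the cone of entrywise nonnegative arrays supported on the twelve edges. The cone $\mathcal E+\mathcal N$ is closed, since both summands are closed and consist of nonnegative arrays. Its dual cone is $\mathcal Q$. Proposition 4 and separation give $D\in\mathcal E+\mathcal N$. Six Euclidean points span at most five dimensions, so this is condition 3. $\square$

## 5. Six points near general position

For a Euclidean configuration $p$, call a pair $ij$ *free* if the segment $[p_i,p_j]$ is disjoint from $K_{ij}=\operatorname{conv}\{p_k:k\ne i,j\}$. If $ij$ is not free, then some nonzero $u\in R(p)$ has all its positive entries in $\{i,j\}$. Let $E^{ij}$ be the array equal to $1$ on the pair $ij$ and $0$ elsewhere.

**Lemma 5.** *If $ij$ is free, then $D(p)+tE^{ij}\in\mathcal C$ for $0\le t\le\tau_{ij}(p)$, where*
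$$\tau_{ij}(p)=\min_{q\in K_{ij}}\big(\|p_i-q\|+\|q-p_j\|\big)^2-\|p_i-p_j\|^2>0 .$$
*Consequently, a valid stress that is tight at $p$ has $Q_{ij}\le0$ on every free pair.*

*Proof.* Glue two copies of the ambient Euclidean space along $K_{ij}$. The result is CAT(0) by Reshetnyak's gluing theorem [BH, II.11.1]. Placing $p_i$ and $p_j$ in different copies realizes $t=\tau_{ij}(p)$. Convexity of $\mathcal C$ gives the intermediate values. For a tight stress, the energy on these arrays is $-tQ_{ij}$. $\square$

For the rest of this section, $p$ consists of six points of $\mathbb R^3$ with no four coplanar. Thus $\dim R(p)=2$, and a nonzero element of $R(p)$ has at most one zero entry.

**Lemma 6.** *Let $Q\ne0$ be valid and tight at $p$. Then $Q$ has rank two, and its columns are pairwise linearly independent. Moreover, the indices can be divided into three diagonals so that all twelve edges are free.*

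*Proof.* The Gram vectors $v_i$ of $Q$ lie in a plane. If the rank is two, the range is $R(p)$, so the $v_i$ are pairwise independent.

We claim that no three of the $v_i$ are pairwise acute. Otherwise, in either rank, we can label three such vectors so that $v_3=r_1v_1+r_2v_2$ with $r_1,r_2>0$. Put the points with indices $1,2,3$ on different legs of a tripod, at distances $r_1,r_2,1$ from its centre. Put the other points at the centre. The energy is
$$\|r_1v_1+r_2v_2-v_3\|^2-4r_1r_2\,v_1\cdot v_2<0,$$
which contradicts validity.

In rank one, at least five of the $v_i$ are nonzero, so three point the same way. Hence the rank is two.

Order the six directions cyclically, with consecutive gaps $\theta_1,\dots,\theta_6>0$. By the claim, acute vectors are consecutive. By Lemma 5, an acute pair is not free, so some open half-plane contains at least one of its two vectors and none of the other four. As no two directions are opposite,
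$$\theta_i<\pi/2\quad\Longrightarrow\quad\theta_{i-1}+\theta_i+\theta_{i+1}>\pi. \tag{11}$$

Suppose $\theta_1,\theta_2<\pi/2$. By (11), both $\theta_3+\theta_4+\theta_5$ and $\theta_4+\theta_5+\theta_6$ are less than $\pi$. By (11) again, $\theta_4,\theta_5\ge\pi/2$, a contradiction. So no two consecutive gaps are less than $\pi/2$. On the other hand, at most three gaps are at least $\pi/2$. The acute pairs therefore form a perfect matching. Take them as the diagonals.

After deleting the two ends of an edge, at least one vector from each diagonal remains. Three pairwise non-acute vectors, no two of them opposite, do not lie in a closed half-plane. Hence every edge is free. $\square$

**Proof of Theorem C(a).** Necessity is Theorem A. Sufficiency is clear if $D(p)$ is an interior point of $\mathcal C$. Otherwise some nonzero valid $Q$ is tight at $p$. Choose the diagonals as in Lemma 6. Then $Q\in\mathcal Q$ by Lemma 5.

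We first show that
$$D(p)=D(q)+T,\quad q\text{ Euclidean},\quad T\in\mathcal N\qquad\Longrightarrow\qquad T=0. \tag{12}$$
The numbers $\langle Q,D(q)\rangle$ and $\langle Q,T\rangle$ are nonnegative with sum zero, so both vanish. The first equality gives $R(p)\subset R(q)$. So $q$ is an affine image of $p$, and $T_{ij}=\varphi(p_i-p_j)$ for a quadratic form $\varphi$ on $\mathbb R^3$. The second equality gives $T_{ij}=0$ whenever $Q_{ij}\ne0$.

The $v_i$ are pairwise independent vectors in a plane, so the pairs with $Q_{ij}=0$ form a matching. Each point of $p$ is therefore a vertex of at least four triangles on whose sides $T$ vanishes. The form $\varphi$ vanishes on the corresponding two-dimensional subspaces, which are distinct because no four points are coplanar. A nonzero quadratic form on $\mathbb R^3$ vanishes on at most two planes. This proves (12).

Now suppose that $D^k\to D(p)$ are arrays of non-embeddable spaces satisfying the octahedron comparison. By Theorem B, $D^k=D(q^k)+T^k$ with $q^k$ in $\mathbb R^5$ and $T^k\in\mathcal N$. Both summands are bounded. By (12), after passing to a subsequence and applying isometries, $T^k\to0$ and $q^k\to p$.

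The functions $\tau_{ij}$ are continuous. So for large $k$, Lemma 5 gives $D(q^k)+12\,T^k_{ij}E^{ij}\in\mathcal C$ for each edge $ij$. The average of these twelve arrays is $D^k$. Hence $D^k\in\mathcal C$, a contradiction. $\square$

**Proof of Theorem C(b).** Choose $p$ so that $R(p)$ is the range of the stress of (3). The six planar vectors defining that stress are pairwise independent, so $p$ lies in $\mathbb R^3$ with no four points coplanar. Equality holds in (3) at $p$. For small $\varepsilon>0$, the array
$$D_\varepsilon=D(p)+\varepsilon E^{x_0x_1}$$
therefore defines a metric space that violates (3).

*Five-point subsets and (T).* Consider the valid stresses of trace one that have two linearly dependent columns. They form a compact set, and by Lemma 6 all of them have positive energy on $D(p)$. Hence all of them have positive energy on $D_\varepsilon$ for small $\varepsilon$.

This covers the valid stresses with a zero column, so all five-point subsets are embeddable. It also covers (T) under every bijective labelling, because the columns $z_0,z_1$ of its stress are dependent. Any other labelling involves at most five points.

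*The Andoni–Naor–Neiman inequalities.* These are positive combinations of inequalities of the form
$$\sum_k\lambda_k\sum_{i<j}m^k_im^k_j\,D_{ij}\le\sum_{i,j}\mu_i\mu'_j\,D_{ij};$$
see [ANN, Lemma 27] or [T3, Theorem 1.4]. Here $\mu,\mu',m^k$ are probability vectors, each $m^k$ is supported on at most two indices, $\lambda_k\ge0$, and $\sum_k\lambda_km^k=\mu+\mu'$. This form is preserved when repeated points are merged, so we may work with our six indices.

Put $\xi=\mu-\mu'$ and $\bar m=(\mu+\mu')/2$. Since $\sum\lambda_k=2$, the stress of this inequality is
$$Q=\tfrac12\xi\xi^T+\tfrac14\sum_{k,l}\lambda_k\lambda_l\,(m^k-m^l)(m^k-m^l)^T .$$
Its trace is $\frac12\|\xi\|^2+\sigma^2$, where $\sigma^2=\sum_k\lambda_k\|m^k-\bar m\|^2$.

Write $Pu=\sum u_ip_i$. By general position there is $\delta>0$ such that $\|Pu\|\ge\delta\|u\|$ for every zero-sum $u$ supported on at most four indices. Hence
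$$\langle Q,D(p)\rangle\ge\tfrac12\|P\xi\|^2+\delta^2\sigma^2 .$$
Some $k$ has $\|m^k-\bar m\|\le\sigma$. Outside the support of this $m^k$ we have $|\xi_i|\le2\bar m_i\le2\sigma$. So $\xi$ is within $O(\sigma)$ of a zero-sum vector supported on two indices, and therefore $\|\xi\|\le C(\|P\xi\|+\sigma)$.

It follows that $\operatorname{tr}Q\le C'\langle Q,D(p)\rangle$, where $C,C'$ depend only on $p$. Thus
$$\langle Q,D_\varepsilon\rangle\ge\langle Q,D(p)\rangle-\varepsilon\operatorname{tr}Q\ge0$$
whenever $\varepsilon\le1/C'$. $\square$

## 6. A new inequality for every number of points

We complete the proof of Theorem D. Use the $n$ labels as indices. Let $u^j$ be the coefficient vector of the $j$th term of (4), and put $Q=\sum_j u^j(u^j)^T$. Section 3 showed that $Q$ is valid. Choose a Euclidean configuration $p$ with $R(p)=\operatorname{span}(u^1,\dots,u^m)$. Then $Q$ is tight at $p$.

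Put $k=m$ if $n$ is even and $k=m-1$ if $n$ is odd. With $t_{m+1}=0$, the entries of $\sum_j t_ju^j$ are
$$\begin{array}{ll}
x_j:\ \ 3t_j-t_{j+1}\quad(1\le j\le m),\qquad & y_j:\ \ t_j-t_{j+1}\quad(1\le j\le k),\\[3pt]
o:\ \ -2\sum_jt_j, & w:\ \ -2t_1\ \ (n\text{ even}),\quad t_m-2t_1\ \ (n\text{ odd}).
\end{array}\tag{13}$$
Call the pairs $\{x_j,y_j\}$ for $1\le j\le m$ and $\{o,y_j\}$ for $0\le j\le k$ *special*.

**Step 1. Every non-special pair is free.**

It suffices to show that a nonzero vector (13) either has at least three positive entries or is positive on both members of a special pair.

Suppose all $t_j\le0$. Then the entry at $o$ is positive. If no entry at $y_0,\dots,y_k$ were positive, we would have $t_1\le\dots\le t_m\le0$. The entry at $w$ would then give $t_1\ge0$ in either parity, and so $t=0$, a contradiction.

Suppose some $t_j>0$. If $t_j>\max(0,t_{j+1})$ for some $j\le k$, then the entries at $x_j$ and $y_j$ are positive. Otherwise $n$ is odd, and $t_1,\dots,t_m$ is nondecreasing from its first positive term onward. In particular, the entry at $x_m$ is positive. If the entry at $y_m=w$ is positive too, we are done. If it is not, then $0<t_m/2\le t_1\le\dots\le t_m$. In that case the entries at $x_1,\dots,x_m$ are all positive, and $m\ge3$.

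**Step 2. $Q$ is not a sum of valid stresses each having a zero column.**

Suppose it is. Each summand is tight at $p$, so by Lemma 5 it is nonpositive on all non-special pairs. It therefore vanishes on every non-special pair on which $Q$ vanishes.

Choose a summand whose column $x_m$ is nonzero. Its range lies in $R(p)$, so its Gram vectors $v(\cdot)$ are given by (13) with Euclidean vectors $g_j$ in place of the numbers $t_j$. Here $g_m\ne0$. We claim that the $g_j$ are pairwise orthogonal.

For $i\ge1$ and $i+2\le j\le m$, the pairs $\{x_i,x_j\}$ and $\{y_i,x_j\}$ are non-special, and $Q$ vanishes on them. The vectors $v(x_i),v(y_i)$ have the same span as $g_i,g_{i+1}$. The vectors $v(x_{i+2}),\dots,v(x_m)$ have the same span as $g_{i+2},\dots,g_m$. This gives all the orthogonality relations except $g_1\perp g_2$.

If $n\ne7$, then $Q$ also vanishes on the non-special pair $\{w,x_2\}$. So $0=v(w)\cdot v(x_2)=-6\,g_1\cdot g_2$.

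If $n=7$, the vectors at $o,w,x_2,y_2,x_3$ have nonzero components along $g_3$. So the zero column is $x_1$ or $y_1$.

- If it is $x_1$, then $g_2=3g_1$ and $0\ge v(w)\cdot v(y_1)=4\|g_1\|^2$.
- If it is $y_1$, then $g_2=g_1$ and $0\ge v(x_1)\cdot v(y_2)=2\|g_1\|^2$.

In both cases $g_1=0$, and again $g_1\perp g_2$. This proves the claim.

For $1\le j<m$, the pair $\{o,x_j\}$ is non-special, so
$$0\ge v(o)\cdot v(x_j)=2\|g_{j+1}\|^2-6\|g_j\|^2 .$$
Since $g_m\neq0$, all the $g_j$ are nonzero, and hence linearly independent. By (13), the summand then has no zero column, a contradiction.

**Step 3. Separation.**

Let $\mathcal V_i$ be the closed cone of valid stresses whose column $i$ is zero. The cone $\sum_i\mathcal V_i$ is closed, because a positive semidefinite summand is bounded in terms of the trace of the sum. By Step 2, this cone does not contain $Q$. So there is an array $D$ with $\langle Q,D\rangle<0$ and $\langle Q',D\rangle\ge0$ for all $Q'\in\bigcup_i\mathcal V_i$.

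By Section 2, the restriction of $D$ to any $n-1$ indices is realized in a CAT(0) space. Add to $D$ a small positive multiple of the array of a regular simplex. These properties persist, and all off-diagonal entries become positive. Then $\sqrt{D_{ij}}$ is a metric on $n$ points, since every triple is realized in a metric space. It violates (4), and all its proper subsets are embeddable. $\square$
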